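\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\GH}{\mathbb{G}_N^{\mathrm{H}}}
\newcommand{\PH}{\mathbb{P}_N^{\mathrm{H}}}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{A Short Proof of the Uniform Central Limit Theorem\\
for Merged Data from Multiple Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Saegusa's uniform central limit theorem for data
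merged from overlapping sources that are sampled without replacement. The
proof has three parts: (1) each sample is read off an i.i.d.\ sequence cut at
a random index, (2) Kolmogorov's inequality reduces marginal convergence to
the classical central limit theorem, for all sources at once, and (3) the
inequalities of Chebyshev and Doob carry asymptotic equicontinuity over from
the ordinary empirical process. We use no bootstrap or finite-population limit
theorem, no multiplier inequality, no Rademacher averages and no preservation
theorem. The Donsker class need not be countable. The same argument gives the
uniform law of large numbers.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Data assembled from several registries, surveys or cohorts seldom form an
i.i.d.\ sample. The sources overlap, so a unit may be recorded more than once
without anyone noticing, and sampling without replacement makes the records
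within a source dependent. Saegusa \cite{S19} showed that a suitably weighted
empirical process nevertheless obeys the uniform central limit theorem (U-CLT)
over Donsker classes. This result, Theorem 3.2 of \cite{S19}, underlies the
distribution theory in that paper for calibrated estimators and for
semiparametric models such as the Cox model. Our aim is to prove it from first
principles.

The data arise in three steps.

\smallskip
\noindent$\bullet$ Units $(X_i,V_i)$, $i=1,\dots,N$, are drawn independently
from a population. The variable of interest is $X$, and $V\in\V$ decides which
sources contain the unit.

\smallskip
\noindent$\bullet$ Measurable sets $\V^{(1)},\dots,\V^{(J)}$ cover $\V$ and may
intersect. Source $j$ consists of the $N_j$ units with $V_i\in\V^{(j)}$.

\smallskip
\noindent$\bullet$ Each source yields a simple random sample of $n_j$ of its
units, independently of the other sources. The $J$ samples are pooled with
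weights that compensate for repeated selection.

\smallskip
The original proof builds on work for disjoint strata \cite{BW07,SW13}. It
treats the sample from each source as a bootstrap sample and adapts the
exchangeable bootstrap theorem of Pr{\ae}stgaard and Wellner \cite{PW93}, which
rests on a central limit theorem and a multiplier inequality for exchangeable
weights. A Donsker preservation theorem absorbs the pooling weights. Finally,
independence of the limits is inferred from vanishing covariances, a step that
presupposes their joint normality.

A second route is due to Han and Wellner \cite{HW21}, who study general designs
and list overlapping sources as an example. Popov \cite{P26} showed that their
maximal inequality needs a further assumption, and restored it for subgaussian
designs, including the present one, by the Bednorz--Lata{\l}a theorem
\cite{BL14}. Han \cite{H26} then gave an elementary correction, which is the
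simplest earlier argument for equicontinuity that we know. It compares the
weighted process with a Rademacher average, at the price of a coefficient that
measures dependence in the design. These general theorems concern countable
classes and take finite-dimensional convergence as a hypothesis.

We avoid dependent weights altogether. List \emph{all} $N$ units in random
order, and read down the list until $n_j$ members of source $j$ have appeared.
Those members are a simple random sample from the source, while the list itself
is i.i.d. The weighted process is therefore a finite combination of ordinary
partial sums at random indices, and two classical maximal inequalities suffice
to control it.

The individual devices are not new. Coupling simple random sampling to
Bernoulli sampling through uniform marks is due to H\'ajek \cite{Ha60}. Ting
\cite{T17} develops such marks, with data-dependent thresholds, into a general
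sampling framework that includes an empirical process result. Replacing a
random index by a nearby one is Anscombe's theorem \cite{A52}, and we use
R\'enyi's proof \cite{R57}. Partial sums at random indices serve the same
purpose for disjoint strata in Bugni, Canay and Shaikh \cite{BCS18}. Our one
lemma is an inequality of L\'evy--Ottaviani type. Its Chebyshev step comes from
the classical symmetrization lemma (Section II.3 of \cite{Po84}), and viewing a
subsum as a conditional expectation of the full sum is a standard idea that
also appears in \cite{P26}. The qualitative consequence of the lemma could be
deduced from Example 2.10.10 and Theorem 2.12.1 of \cite{VW96}, but we prove
the lemma directly. Our contribution is to combine these devices into a
complete elementary proof for overlapping sources.

Section \ref{sec:sampling} fixes the design and constructs the random lists.
Section \ref{sec:limit} decomposes the weighted process and states the U-CLT,
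together with the uniform law of large numbers (U-LLN). Section \ref{sec:disc}
compares the proofs. The theorems are proved in Appendix \ref{app:main} and the
lemma in Appendix \ref{app:aux}.

\section{Sampling and Empirical Process}
\label{sec:sampling}

The model is that of \cite{S19}, in lighter notation.

\subsection{Sampling}

Let $P$ be the law of $W=(X,V)$ on its sample space $\W$. Functions of $x$ or
$v$ alone are regarded as functions on $\W$, and subsets of $\V$ as subsets of
$\W$. Let $I_j$ be the indicator of $\V^{(j)}$, let $\nu_j=PI_j>0$, and let
$P_j=P(\,\cdot\mid V\in\V^{(j)})$.

Put $R_i^{(j)}=1$ if unit $i$ is selected from source $j$, and $R_i^{(j)}=0$
otherwise. Given $W_1,\dots,W_N$ and $n_1,\dots,n_J$, the $J$ samples are
independent, and the $j$th is uniform over the $n_j$-element subsets of source
$j$. The sizes $n_j$ may depend on the data in any way, provided that
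\[
\hat p_j=n_j/N_j\to p_j\in(0,1]\quad\text{in probability as }N\to\infty .
\]
In particular, with probability tending to one every $n_j$ is positive. We work
on that event without further mention.

\subsection{Hartley-Type Empirical Process}

The sources cut $\V$ into fewer than $2^J$ \emph{cells}, two points sharing a
cell when they belong to exactly the same sources. Fix functions
$\rho_1,\dots,\rho_J:\V\to[0,1]$ that are constant on each cell and satisfy
$\sum_j\rho_j=1$, with $\rho_j=0$ outside $\V^{(j)}$. Extending Hartley's
estimator \cite{Har62}, Saegusa defines
\[
\PH f=\frac1N\sum_{j=1}^J\frac1{\hat p_j}\sum_{i=1}^N
R_i^{(j)}(\rho_jf)(W_i),
\qquad \GH=\sqrt N\,(\PH-P).
\]
The ordinary empirical measure of $W_1,\dots,W_N$ is $\PP_N$, and
$\G_N=\sqrt N(\PP_N-P)$.

\subsection{Random Lists}
\label{sec:lists}

We may assume that there are i.i.d.\ uniform $(0,1)$ marks $U_{ij}$, $i\le N$,
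$j\le J$, independent of $W_1,\dots,W_N$, such that the sample from source $j$
consists of its $n_j$ members with the smallest marks $U_{ij}$. To construct
them, start from uniform marks that are independent of everything else. For
each $j$, reassign the $j$th marks of the members of source $j$: give the $n_j$
smallest to the selected members and the rest to the unselected members, both
in random order. Since the selected sets are uniform and independent, these
reassignments are independent uniform permutations, given the data and the
initial marks. The conditional law of the marks given the data is thus
unchanged. The extra randomness lives on a product factor, so outer
probabilities of the original events are also unchanged.

Let $W_1^{(j)},\dots,W_N^{(j)}$ be the list of all $N$ units in increasing order
of $U_{ij}$, ignoring the null event of ties. The order is independent of the
data, so \emph{each list is an i.i.d.\ sample from $P$}. Its normalized partial
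sums are
\[
\Sm_k^{(j)}g=\frac1{\sqrt N}\sum_{i=1}^k\{g(W_i^{(j)})-Pg\},
\qquad 0\le k\le N,
\]
and $\Sm_N^{(j)}=\G_N$. Let $\tau_j$ be the position in list $j$ of the $n_j$th
member of source $j$. Then
\begin{equation}
\label{eq:stop}
\sum_{i=1}^NR_i^{(j)}g(W_i)=\sum_{i=1}^{\tau_j}g(W_i^{(j)})
\quad\text{whenever $g=0$ outside $\V^{(j)}$.}
\end{equation}

\section{Limit Theorems: Uniform LLN and CLT}
\label{sec:limit}

Both theorems come from one identity. For integrable $f$, center $\rho_jf$
within source $j$ by setting
\[
\mu_j(f)=P_j(\rho_jf)=P(\rho_jf)/\nu_j,\qquad f_j=\rho_jf-\mu_j(f)I_j .
\]
Then $Pf_j=0$ and $f_j=0$ outside $\V^{(j)}$. By \eqref{eq:stop} and
$\sum_iR_i^{(j)}=n_j$,
\[
\frac1{\hat p_j}\sum_{i=1}^NR_i^{(j)}(\rho_jf)(W_i)
=\frac{\sqrt N}{\hat p_j}\,\Sm^{(j)}_{\tau_j}f_j+N_j\mu_j(f).
\]
Sum over $j$, subtract $NPf=\sum_jN\nu_j\mu_j(f)$, and divide by $\sqrt N$. This
gives
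\begin{equation}
\label{eq:dec}
\GH f=\sum_{j=1}^J\Bigl\{\frac1{\hat p_j}\,\Sm^{(j)}_{\tau_j}f_j
+\mu_j(f)\,\G_NI_j\Bigr\}.
\end{equation}

The $J$ lists contain the same units and are dependent. For equicontinuity this
is irrelevant, because the triangle inequality lets us treat one list at a
time. For marginal convergence, we move $\tau_j$ to the last position whose mark
is at most $p_j$. The right side of \eqref{eq:dec} then becomes, up to a
negligible error, a single sum of i.i.d.\ terms.

Write $\|z\|_\F=\sup_{f\in\F}|z(f)|$, and let $\ell^\infty(\F)$ be the space on
which this norm is finite. We use $\pr^*$ for outer probability on the
underlying space and $P^*$ for outer probability on $(\W^N,P^N)$. A class $\F$
of measurable functions is $P$-Glivenko--Cantelli if $\|\PP_N-P\|_\F\to0$ in
outer probability. It is $P$-Donsker if $\F\subset L_2(P)$,
$\sup_{f\in\F}|f(w)-Pf|<\infty$ for every $w$, and $\G_N$ converges weakly in
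$\ell^\infty(\F)$ to a tight limit. Classes of functions of $x$ that have these
properties under the law of $X$, as in \cite{S19}, are a special case.

\subsection{Uniform Law of Large Numbers}

The U-LLN is a by-product of our method and is not used for the U-CLT.

\begin{thm}
\label{thm:lln}
If $\F$ is a $P$-Glivenko--Cantelli class with an integrable envelope, then
$\|\PH-P\|_\F\to0$ in outer probability.
\end{thm}

The envelope is not listed in Theorem 3.1 of \cite{S19}, but the example in
Remark \ref{rem:bdd} shows that some bound on $\F$ is needed.

\subsection{Uniform Central Limit Theorem}

For a probability measure $Q$, a $Q$-Brownian bridge is a centered Gaussian
process with covariance $Q(fg)-Qf\,Qg$. The main result is Theorem 3.2 of
\cite{S19}.

\begin{thm}
\label{thm:clt}
Let $\F$ be a $P$-Donsker class, and regard $\GH$ as a map into
$\ell^\infty(\F)$. Then $\GH$ converges weakly in $\ell^\infty(\F)$ to a tight
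version of
\[
\G^{\mathrm H}f=\G f+\sum_{j=1}^J\sqrt{\nu_j\frac{1-p_j}{p_j}}\;
\G^{(j)}(\rho_jf),
\]
where $\G,\G^{(1)},\dots,\G^{(J)}$ are independent Brownian bridges for
$P,P_1,\dots,P_J$. This is the centered Gaussian process with covariance
\[
\upsilon(f,g)=\Cov_P(f,g)+\sum_{j=1}^J\nu_j\frac{1-p_j}{p_j}\,
\Cov_{P_j}(\rho_jf,\rho_jg).
\]
\end{thm}

\begin{remark}
\label{rem:bdd}
Here, as in \cite{S19}, the statement presupposes that $\GH$ has bounded paths.
In the identity
\[
\GH f=\GH(f-Pf)+(Pf)\,\GH1,
\]
the first term on the right is bounded over a Donsker class. So the paths are
bounded exactly when $\|P\|_\F<\infty$ or $\GH1=0$. Our proof covers both cases,
and hence every case in which the assertion is meaningful. Boundedness is not
automatic. If $p_1<1$ and $\rho_1$ is not $P_1$-almost surely constant, then
$\upsilon(1,1)>0$, so $\GH1\ne0$ with probability tending to one. The process is
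then unbounded on the Donsker class of all constants. The condition
$\|P\|_\F<\infty$ is also imposed in \cite{H26}.
\end{remark}

\section{Discussion}
\label{sec:disc}

The proof shortens both halves of the usual argument. For the marginals, the
expansion \eqref{eq:lin} replaces the central limit theorem for exchangeable
weights in \cite{S19}, and joint normality across sources requires no separate
argument. It also supplies the hypothesis that the general theorems of
\cite{HW21,P26,H26} leave to be checked.

For equicontinuity, the earlier proofs bound expectations of suprema. They
therefore need the Donsker property in its first-moment form, which is usually
derived from symmetrization and Hoffmann-J{\o}rgensen's inequality (Section 2.3
of \cite{VW96}). They also need an inequality for dependent weights. The route
through \cite{H26} needs, in addition, a bound on its dependence coefficient for
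overlapping sources. Lemma \ref{lem:max} compares probabilities for i.i.d.\
data, so none of these steps arises.

Those methods have a wider scope than ours. The results of \cite{P26,H26} cover
designs such as rejective sampling, whereas we rely on simple random sampling
within sources and on the cellwise constant weights of \cite{S19}. The
bootstrap approach also yields convergence conditionally on the data
(Corollary 3.1 of \cite{S19}), a separate statement that we do not treat.

\appendix

\section{U-LLN and U-CLT}
\label{app:main}

Besides Chebyshev's inequality and the classical law of large numbers and
central limit theorem, we use the following textbook facts.

\begin{itemize}
\item[(K)] If $Y_1,\dots,Y_n$ are independent with mean zero, then
$\pr(\max_k|Y_1+\dots+Y_k|>t)\le t^{-2}\sum_i\Var(Y_i)$ for $t>0$
(Kolmogorov).
\item[(D)] If $M_0,\dots,M_n$ is a nonnegative martingale, then
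$\pr(\max_kM_k\ge t)\le EM_n/t$ for $t>0$ (Doob).
\item[(E)] Processes $Z_N$ with values in $\ell^\infty(\F)$ converge weakly to a
tight limit if their finite-dimensional distributions converge and, for some
semimetric $d$ under which $\F$ is totally bounded,
\[
\lim_{\delta\downarrow0}\limsup_{N\to\infty}
\pr^*\Bigl(\sup_{d(f,g)<\delta}|Z_Nf-Z_Ng|>\epsilon\Bigr)=0
\quad\text{for every }\epsilon>0.
\]
Conversely, if $\F$ is $P$-Donsker, these conditions hold for $\G_N$ on
$(\W^N,P^N)$ with $d^2(f,g)=\Var_P(f-g)$ (Theorems 1.5.4 and 1.5.7 and Section
2.1.2 of \cite{VW96}).
\end{itemize}

For $g\in L_2(P)$, $\eta>0$ and a nonrandom index $m$, applying (K) forward and
backward from $m$ gives
\begin{equation}
\label{eq:kol}
\pr\Bigl(\max_{k:\,|k-m|\le\eta N}|\Sm_k^{(j)}g-\Sm_m^{(j)}g|>t\Bigr)
\le\frac{2\eta\,\Var_P(g)}{t^2}.
\end{equation}
The case $m=0$, $\eta=1$ shows that $\max_k|\Sm_k^{(j)}g|=O_P(1)$.

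For a measurable set $A$ and a class $\HH$ of integrable functions, let
\[
\Delta_N^{(j)}(A,\HH)=\max_{0\le k\le N}\,\sup_{h\in\HH}|\Sm_k^{(j)}(1_Ah)|.
\]
Each $\rho_j$ is a combination of cell indicators with coefficients in $[0,1]$,
and $|\mu_j(h)|\le P|h|/\nu_j$. Hence \eqref{eq:dec} and the triangle inequality
give
\begin{equation}
\label{eq:bound}
\|\GH\|_\HH\le K_N\Bigl\{\sup_{h\in\HH}P|h|
+\sum_{j=1}^J\sum_{\text{cells }A}\Delta_N^{(j)}(A,\HH)\Bigr\},
\end{equation}
where $K_N=\sum_j\hat p_j^{-1}\bigl(1+2\nu_j^{-1}\max_k|\Sm_k^{(j)}I_j|\bigr)
=O_P(1)$ does not depend on $\HH$.

\begin{proof}[Proof of Theorem \ref{thm:lln}]
By \eqref{eq:bound}, it is enough to show that
$N^{-1/2}\Delta_N^{(j)}(A,\F)\to0$ in outer probability. Let $F$ be the
envelope and fix $\epsilon>0$. Choose $L>0$ so that $F_L=F1\{F>L\}$ has
$PF_L<\epsilon/4$, and put $\HH=\{f1\{F\le L\}:f\in\F\}$. Passing from $\F$ to
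$\HH$ changes each of $N^{-1/2}\Delta_N^{(j)}(A,\F)$ and $\|\PP_N-P\|_\F$ by at
most $(\PP_N+P)F_L$, which is below $\epsilon/2$ with probability tending to
one. For large $N$, Lemma \ref{lem:max} applies to $\HH$ with $L$ and
$\epsilon\sqrt N$ in place of $\delta$ and $\epsilon$. Therefore
\[
\pr^*\{N^{-1/2}\Delta_N^{(j)}(A,\F)>4\epsilon\}
\le2P^*\{\|\PP_N-P\|_\F>\epsilon/2\}+\frac{L^2}{N\epsilon^2}+o(1)\to0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
\emph{Step 1: marginals.} Fix $f\in L_2(P)$. Taking $g=I_j$ in \eqref{eq:stop}
gives
\[
\frac{n_j}N=\nu_j\frac{\tau_j}N+\frac1{\sqrt N}\,\Sm_{\tau_j}^{(j)}I_j .
\]
The left side tends to $p_j\nu_j$ and the last term to zero, so
$\tau_j/N\to p_j$, all in probability. The count
$\sigma_j=\#\{i:U_{ij}\le p_j\}$ also satisfies $\sigma_j/N\to p_j$ in
probability. Apply \eqref{eq:kol} with $m=\lfloor p_jN\rfloor$, let
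$N\to\infty$, and then let $\eta\downarrow0$. Since $Pf_j=0$, we obtain
\[
\Sm_{\tau_j}^{(j)}f_j=\Sm_{\sigma_j}^{(j)}f_j+o_P(1)
=\frac1{\sqrt N}\sum_{i=1}^N1\{U_{ij}\le p_j\}f_j(W_i)+o_P(1).
\]
This is $O_P(1)$, so $\hat p_j$ may be replaced by $p_j$ in \eqref{eq:dec}.
Using $\sum_j\mu_j(f)I_j=f-\sum_jf_j$, we arrive at
\begin{equation}
\label{eq:lin}
\GH f=\frac1{\sqrt N}\sum_{i=1}^N\Bigl[f(W_i)-Pf
+\sum_{j=1}^J\Bigl(\frac{1\{U_{ij}\le p_j\}}{p_j}-1\Bigr)f_j(W_i)\Bigr]+o_P(1).
\end{equation}
The terms in brackets are i.i.d.\ with mean zero. The factors in parentheses
are independent of one another and of $W_i$, with mean zero and variance
$(1-p_j)/p_j$. Also $P(f_jg_j)=\nu_j\Cov_{P_j}(\rho_jf,\rho_jg)$. The brackets
for $f$ and $g$ thus have covariance $\upsilon(f,g)$. By the multivariate
central limit theorem, the finite-dimensional distributions of $\GH$ converge
to those of $\G^{\mathrm H}$.

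\emph{Step 2: equicontinuity.} Put $f^\circ=f$ if $\|P\|_\F<\infty$, and
$f^\circ=f-Pf$ otherwise. In both cases the means $Pf^\circ$ are bounded, and
$\GH f=\GH f^\circ$ by Remark \ref{rem:bdd}. Let
\[
d^2(f,g)=P(f^\circ-g^\circ)^2=\Var_P(f-g)+(Pf^\circ-Pg^\circ)^2,
\]
and let $\F_\delta=\{f^\circ-g^\circ:f,g\in\F,\ d(f,g)<\delta\}$. By the second
part of (E), $\F$ is totally bounded under $d$, and
$\lim_{\delta\downarrow0}\limsup_NP^*\{\|\G_N\|_{\F_\delta}>\epsilon\}=0$ for
every $\epsilon>0$. Lemma \ref{lem:max} then gives, for every source $j$ and
cell $A$,
\[
\lim_{\delta\downarrow0}\limsup_{N\to\infty}
\pr^*\{\Delta_N^{(j)}(A,\F_\delta)>3\epsilon\}=0
\quad\text{for every }\epsilon>0.
\]
Since $K_N=O_P(1)$ and $P|h|\le\delta$ on $\F_\delta$, the bound
\eqref{eq:bound} shows that the same holds with $\|\GH\|_{\F_\delta}$ in place
of $\Delta_N^{(j)}(A,\F_\delta)$. The first part of (E) finishes the proof.
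\end{proof}

\begin{remark}
Each summand of $\G^{\mathrm H}$ also has a tight version of its own. The
process $h\mapsto\G_Nh_j$ obeys the bound \eqref{eq:bound}, so
$f\mapsto\G_N(f^\circ)_j$ converges to a tight version of
$\sqrt{\nu_j}\,\G^{(j)}(\rho_jf^\circ)$. If $\|P\|_\F=\infty$, then $\GH1=0$
forces $\upsilon(1,1)=0$, so using $f^\circ$ for $f$ gives a version of the same
summand.
\end{remark}

\section{Auxiliary Result}
\label{app:aux}

The lemma says that part of an i.i.d.\ sum is unlikely to be large unless the
whole sum is. Its proof uses only that list $j$ has law $P^N$.

\begin{lemma}
\label{lem:max}
Let $A\subset\W$ be measurable. Put $b=P(A^c)$ if this is positive, and $b=1$
otherwise. Let $\delta,\epsilon>0$ satisfy $2\delta^2\le b\epsilon^2$, and let
$\HH$ be any class of measurable functions with $Ph^2\le\delta^2$ for all
$h\in\HH$. Then, for all $N$ and $j$,
\[
\pr^*\{\Delta_N^{(j)}(A,\HH)>3\epsilon\}
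\le2P^*\{\|\G_N\|_\HH>\epsilon\}+\frac{\delta^2}{\epsilon^2}.
\]
\end{lemma}

\begin{proof}
A measurable cover of an event in $\W^N$ pulls back, through list $j$, to a
measurable cover of the same probability. We may therefore work on
$(\W^N,P^N)$, with coordinates $W_1,\dots,W_N$, and drop the index $j$. Let
$B=A^c$ and $Q=P(\,\cdot\mid B)$, taking $Q=P$ if $P(B)=0$. For $h\in\HH$,
\[
Ph=P(1_Ah)+P(B)\,Qh,\qquad \max(Ph^2,Qh^2)\le\delta^2/b .
\]

Let $\mathcal A_k$ be generated by the events $\{W_i\in E\}$ with $i\le k$ and
$E\subset A$ measurable. These $\sigma$-fields increase with $k$. They reveal
which of the first $k$ units lie in $A$, and the values of those units. A
version of the conditional law of the sample given $\mathcal A_k$, at the point
$w\in\W^N$, is the product measure $\Pi_{k,w}$ whose $i$th factor is
\[
\begin{cases}
\text{the point mass at }w_i,& i\le k,\ w_i\in A,\\
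Q,& i\le k,\ w_i\in B,\\
P,& i>k.
\end{cases}
\]
For every $w$ and $h$, the variable $\G_Nh$ has, under $\Pi_{k,w}$, variance at
most $\delta^2/b\le\epsilon^2/2$ and mean equal to the value at $w$ of
\[
T_kh=\Sm_k(1_Ah)+(Qh)\,\Sm_k1_B .
\]

Take any measurable $C\supset\{\|\G_N\|_\HH>\epsilon\}$ and put
$M_k(w)=\Pi_{k,w}(C)$. Suppose that $|T_kh|>2\epsilon$ at $w$ for some
$h\in\HH$. Chebyshev's inequality for this one function gives
\[
M_k(w)\ge\Pi_{k,w}(|\G_Nh|>\epsilon)\ge1/2 .
\]
Now $M_k=P^N(C\mid\mathcal A_k)$ is a nonnegative martingale with mean $P^N(C)$.
By (D), the measurable event $\{\max_kM_k\ge1/2\}$ has probability at most
$2P^N(C)$. Outside it, $|T_kh|\le2\epsilon$ for all $k$ and $h$.

Finally, $|Qh|\le\delta/\sqrt b$ and $\Var_P(1_B)\le b$. By (K), the measurable
event $\{\max_k|\Sm_k1_B|>\epsilon\sqrt b/\delta\}$ has probability at most
$\delta^2/\epsilon^2$. Outside it, $|(Qh)\,\Sm_k1_B|\le\epsilon$ for all $k$ and
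$h$. Hence $\Delta_N(A,\HH)\le3\epsilon$ outside the union of the two events.
Taking the infimum over $C$ proves the lemma.
\end{proof}

\end{document}
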